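# Traces and sharp local limits for p-Lévy operators with arbitrary radial kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify explicitly the exterior trace space of the nonlocal $p$-energy on a bounded Lipschitz domain, for every rotation-invariant $p$-Lévy measure. The constants are independent of the measure, and no density, monotonicity or scaling is assumed. For the same class we prove a quantitative nonlocal-to-local limit for the Dirichlet problem, with optimal exponents. For the fractional $p$-Laplacian, the sharp rate in $W^{s,p}$ is $(1-s)^{\min\{1,1/(p-1)\}}$.

## 1. Introduction

### 1.1 Setting

Throughout, $d\ge2$, $1\le p<\infty$, $\Omega\subset\mathbb R^d$ is a bounded Lipschitz domain, and $\delta(x)=\operatorname{dist}(x,\partial\Omega)$. A *kernel* is any rotation-invariant Borel measure $\nu$ on $\mathbb R^d\setminus\{0\}$ with
$$\int(1\wedge|h|)^p\,\nu(dh)=1.$$
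**Constants in $\lesssim$ and $\asymp$ depend only on $d,p,\Omega$, never on $\nu$.**

Write $\Delta_hu(x)=u(x+h)-u(x)$ and
$$\mathcal E(u)=\iint_{\{x\in\Omega\text{ or }x+h\in\Omega\}}|\Delta_hu(x)|^p\,dx\,\nu(dh),\qquad \|u\|_\nu^p=\|u\|_{L^p(\Omega)}^p+\mathcal E(u).$$
The trace space $T^p_\nu(\Omega^c)$ is defined by the quotient seminorm
$$\|g\|_T=\inf\{\|u\|_\nu:\ u=g\text{ on }\Omega^c\}.$$
It is the space of admissible Dirichlet data, and its dual is the space of Neumann data [FK, F].

Foghem [F] proved that, when the kernels concentrate at the origin, solutions converge in $\|\cdot\|_\nu$ to solutions of the $p$-Laplace equation. He also showed that $\|\cdot\|_T$ converges to the classical trace norm. Both results are qualitative, and they leave two basic questions. Which functions belong to $T^p_\nu(\Omega^c)$? How fast do the solutions converge?

### 1.2 Previous results

*Traces.* For the fractional kernel, Dyda and Kassmann [DK] characterized the trace space. Characterizations uniform as $s\to1$ are due to Grube and Hensiek [GH] for $p=2$ and $C^{1,1}$ domains, and to Grube and Kassmann [GK] for $p>1$ and Lipschitz domains. Du, Tian, Wright and Yu [DTWY] treated a class of finite-horizon kernels.

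For $p=2$, Bogdan, Grzywny, Pietruska-Pałuba and Rutkowski [BGPR] expressed the trace energy of a class of unimodal kernels through the Green function. They estimated it explicitly under two-sided scaling conditions on $C^{1,1}$ domains. To my knowledge, no characterization was known for general radial kernels, even for $p=2$.

*Rates.* For the fractional Laplacian ($p=2$), Bungert and del Teso [BT] proved the rate $\sqrt{1-s}$ in $W^{s,2}$. They cite numerical evidence suggesting that this rate is sharp, and they list $p\ne2$ and general kernels as further problems. Jarohs, Saldaña and Weth [JSW] obtained the rate $1-s$ in $L^\infty$ for $p=2$, zero exterior data, and under regularity assumptions. For rates in linear finite-horizon models, see for example [R].

### 1.3 The trace theorem

For $t>0$ and $y\in\Omega^c$ put
$$M(t)=\Big(\int(t\wedge|h|)^p\nu(dh)\Big)^{1/p},\qquad V(t)=\frac t{M(t)},\qquad n(y)=\nu(\Omega-y).$$
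The function $V$ is nondecreasing and locally Lipschitz. Define
$$\mu(dy)=V(\delta(y)\wedge1)^{p-1}n(y)\,dy\quad\text{on }\Omega^c,\qquad \mathcal K(t)=\int_{t\wedge1}^1\frac{V'(r)}{r^d\,V(r)^{p-1}}\,dr,$$
and $\Lambda(y,z)=\max\{|y-z|,\delta(y),\delta(z)\}$. For $p>1$ let
$$\|g\|_X^p=\int|g|^p\,d\mu+[g]^p,\qquad [g]^p=\iint|g(y)-g(z)|^p\,\mathcal K(\Lambda(y,z))\,\mu(dy)\mu(dz).$$
For $p=1$ let $\|g\|_X=\int|g|\,d\mu$.

**Theorem A.** *For every kernel $\nu$ and every measurable $g:\Omega^c\to\mathbb R$,*
$$\|g\|_T\asymp\|g\|_X .$$
*Moreover, there is a linear operator $\operatorname{Ext}$ on $\{\|g\|_X<\infty\}$ with $\operatorname{Ext}g=g$ on $\Omega^c$ and $\|\operatorname{Ext}g\|_\nu\lesssim\|g\|_X$.*

Here are three examples.

* For the fractional kernel $\nu_s=\frac{ps(1-s)}{|\mathbb S^{d-1}|}|h|^{-d-sp}dh$ we have $V(t)=t^s$ and $\mathcal K(t)=\frac{s}{d+s(p-2)}(t^{-d-s(p-2)}-1)_+$. For $s$ bounded away from $0$, the norm is uniformly equivalent to that of [GK]. Theorem A is also uniform as $s\to0$.
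* For the uniform measure on the sphere $|h|=\varepsilon\le1$ we have $V(t)=t\vee\varepsilon$, and $1+\mathcal K(t)\asymp(t\vee\varepsilon)^{-(d+p-2)}$ for $t\le1$. This is a truncation of Gagliardo's kernel for $W^{1-1/p,p}(\partial\Omega)$.
* For the zero-order kernel $c|h|^{-d}\mathbf 1_{|h|<1}dh$ we have $\mu\asymp\log^{1/p}(1/\delta)\,dy$ near $\partial\Omega$, and $\mathcal K(t)\asymp t^{-d}\log^{-2/p}(1/t)$ for small $t$.

### 1.4 The rate of convergence

Let $p>1$ and $\psi(P)=|P|^{p-2}P$. Let $d\theta$ be the uniform probability measure on $\mathbb S^{d-1}$, and $K_{d,p}=\int|\theta\cdot e_1|^pd\theta$. As in [F], the nonlocal solution $u_\nu$ with data $(f,g)$ minimizes
$$\frac1{pK_{d,p}}\mathcal E(\phi)-\int_\Omega f\phi$$
among functions with $\|\phi\|_\nu<\infty$ and $\phi=g$ on $\Omega^c$. The local solution $u\in g+W_0^{1,p}(\Omega)$ solves $-\operatorname{div}\psi(\nabla u)=f$, and is extended by $g$ outside $\Omega$.

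Besides the norm, we estimate the natural error
$$\mathcal D=\iint\big(\psi(\Delta_hu_\nu)-\psi(\Delta_hu)\big)\,\Delta_h(u_\nu-u)\,dx\,\nu(dh).$$
Put
$$q=\min\{2,p'\},\qquad \beta=\int(1\wedge|h|)^{p+1/q}\,\nu(dh).$$
A family of kernels concentrates at the origin, in the sense of [F], exactly when $\beta\to0$.

**Theorem B.** *Let $f\in L^{p'}(\Omega)$, $g\in W^{2,p}(\mathbb R^d)$ and $A=\|f\|_{p'}^{1/(p-1)}+\|g\|_{W^{2,p}}$. For every kernel,*
$$\mathcal D\lesssim A^p\beta^q,\qquad \|u_\nu-u\|_\nu\lesssim A\,\beta^{q-1}.\tag{1.1}$$

*(a) For $\nu=\nu_s$ and all $0<s<1$,*
$$\|u_\nu-u\|_\nu\lesssim A\,(1-s)^{\min\{1,\,1/(p-1)\}}.$$
*For every $\Omega$ and $p$ there is a nonzero $f\in L^\infty(\Omega)$ for which, with $g=0$, the reverse inequality holds with a constant independent of $s$.*

*(b) If $\nu$ is supported in $\{|h|\le\varepsilon\}$, then $\mathcal D\lesssim A^p\varepsilon$ and $\|u_\nu-u\|_\nu\lesssim A\varepsilon^{1/\max\{p,2\}}$. Conversely, let $\nu=c\,\varepsilon^{-d-p}\mathbf 1_{|h|<\varepsilon}dh$, let $\Omega$ be the unit ball, and let $g=0$. For a suitable constant $f$ and all small $\varepsilon$, we have $\mathcal D\gtrsim\varepsilon$ and $\|u_\nu-u\|_\nu\gtrsim\varepsilon^{1/p}$.*

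Thus, in the bound for $\mathcal D$, neither the outer exponent $q$ nor the exponent $1/q$ inside $\beta$ can be increased, for any $p>1$. For $p=2$ the sharp fractional rate is $1-s$ rather than $\sqrt{1-s}$.

Together the two theorems give stability under rough perturbations of the data.

**Corollary C.** *Suppose $A\le1$. Let $\hat u$ be the nonlocal solution with data satisfying $\|\hat f\|_{p'}+\|\hat g\|_X\le1$. Then*
$$\|\hat g-g\|_X\lesssim\|\hat u-u\|_\nu\lesssim\big(\beta+\|\hat f-f\|_{p'}\big)^{q-1}+\|\hat g-g\|_X^{\min\{p/2,\,2/p\}}.$$

In particular, the upper bound in (a) is unaffected if the normalization of the operator is changed by a factor $1+O(1-s)$.

The restriction $d\ge2$ is needed: on the line, a measure supported on $\{\pm\varepsilon\}$ does not detect $\varepsilon$-periodic oscillations. Rates for the Neumann problem are not treated here.

### 1.5 Method

For Theorem A, we replace the nonlocal energy by the local weighted energy $\int_\Omega M(\delta)^p|\nabla v|^p$. We then extend $g$ by averaging against $\mu$, but only at the scales where $V$ doubles. This removes the need for scaling assumptions. For Theorem B, we estimate the residual of $u$ in the nonlocal equation one jump length at a time, instead of comparing minimal energies.

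Several ingredients are borrowed. Averaging over rotations goes back to [BBM, P]. The function $V$ is standard for $p=2$; see [BGPR]. Extension by averaging against an exterior measure appears in [GK], following Jonsson and Wallin. We also use Savaré's localized translations [S] and the shifted convex functions of [BL, DE].

## 2. Preliminaries

### 2.1 Scale functions

Let $N(t)=\nu(\{|h|>t\})$. Then
$$M(t)^p=p\int_0^ts^{p-1}N(s)\,ds,\qquad V(t)^{-p}=\int\Big(1\wedge\frac{|h|}t\Big)^p\nu(dh).$$
Hence $M$ and $V$ are positive, nondecreasing and locally Lipschitz on $(0,\infty)$. Also $M(0+)=0$, $M(1)=V(1)=1$, and
$$M(t)V(t)=t,\qquad M'=V^{p-1}N\ \text{ a.e.},\qquad \nu(\{|h|\ge t\})\le V(t)^{-p}.\tag{2.1}$$
It follows that $M(ct)\le cM(t)$ and $V(ct)\le cV(t)$ for $c\ge1$. For $t\le1$, both $M(t)$ and $V(t)$ lie in $[t,1]$. We use these facts without comment.

By the symmetry of $\nu$,
$$\|e\|_\nu^p=2\int_{\Omega^c}|e|^pn\,dy\qquad\text{if }e=0\text{ in }\Omega.\tag{2.2}$$

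### 2.2 Collar coordinates

We use the Lipschitz collar theorem [L]. It provides a bi-Lipschitz map $\Phi$ from $\partial\Omega\times[-1,1]$ onto a neighbourhood of $\partial\Omega$, with $\Phi(\xi,0)=\xi$, and with $\Phi(\xi,t)\in\Omega$ exactly when $t>0$. After rescaling $t$, there is $L\ge1$ such that
$$|t|/L\le\delta(\Phi(\xi,t))\le|\Phi(\xi,t)-\xi|\le|t|,\qquad|\xi-\eta|\le L|\Phi(\xi,t)-\Phi(\eta,s)|,$$
and $\delta\ge1/L$ outside $\Phi(\partial\Omega\times(-\frac12,\frac12))$.

Let $\sigma$ be surface measure on $\partial\Omega$. On the collar, Lebesgue measure is comparable to $d\sigma\,dt$. We write $v(\xi,t)$ for $v(\Phi(\xi,t))$, so that $|\nabla v|\asymp|\nabla_\xi v|+|\partial_tv|$ a.e.

Set $m(t)=M'(t/L)$ and $\Pi(r)=r^{d-1}M(r)$. Note that $\int_0^rm\le LM(r)$.

**Lemma 1.** *(i) In the coordinates $y=\Phi(\xi,-t)$ we have $d\mu\lesssim m(t)\,d\sigma\,dt$. Moreover $\mu(\Omega^c)\lesssim1$, and*
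$$\mu(B(y,r)\cap\{\delta<r\})\lesssim\Pi(r)\qquad(y\in\mathbb R^d,\ r\le1).$$
*(ii) There is $c_0=c_0(\Omega)\in(0,1)$ such that $\mu(B(\xi,r))\gtrsim\Pi(r)$ whenever $\xi\in\partial\Omega$ and $V(r)\le c_0$.*

*Proof.* (i) On the collar, $n(y)\le N(\delta(y))\le N(t/L)$, so (2.1) gives the density bound. Away from the collar, symmetry gives
$$\int_{\Omega^c\cap\{\delta\ge1/L\}}n\le|\Omega|\,N(1/L)\lesssim1.$$
Hence $\mu(\Omega^c)\lesssim1$. The ball estimate follows from the density bound if $r<1/L$, and from the total mass otherwise.

(ii) By the interior cone condition, there are $b,\rho_0\in(0,\frac12]$ such that each $\eta\in\partial\Omega$ has a unit vector $e$ with $B(\eta+\rho e,2b\rho)\subset\Omega$ for $\rho\le\rho_0$. If $y=\Phi(\eta,-t)$, $t/b<\rho\le\rho_0$ and $|\theta-e|<b$, then $y+\rho\theta\in\Omega$. Rotation invariance gives $n(y)\ge c\,(N(t/b)-N(\rho_0))$.

The ball $B(\xi,r)$ contains all such $y$ with $|\eta-\xi|<r/2$ and $t<r/2$. Therefore
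$$\mu(B(\xi,r))\gtrsim r^{d-1}\int_0^{r/2}V(t)^{p-1}\big(N(t/b)-N(\rho_0)\big)\,dt\ge\Pi(r)\big(b^p-\rho_0^{-p}V(r)^p\big),$$
by (2.1). Take $c_0=b\rho_0/2$. ∎

**Lemma 2 (Hardy inequality).** *Let $a=(p-1)/2$. For $F\ge0$ and $R\le1$,*
$$\int_0^R\Big(\int_t^RF\Big)^pm(t)\,dt\lesssim V(R)^a\int_0^RF^pM^pV^a\,ds .$$

*Proof.* For $p=1$ this is Fubini's theorem. For $p>1$ put $\gamma=\frac1{2(p-1)}$ and $W(s)=V(s)^{1/2}M(s)^{-\gamma}/s$. Since $1/s=V'/V+M'/M$,
$$\int_t^RW\le M(t)^{-\gamma}\int_t^RV^{-1/2}V'+V(R)^{1/2}\int_t^RM^{-\gamma-1}M'\lesssim V(R)^{1/2}M(t)^{-\gamma}.$$
Hölder's inequality gives
$$\Big(\int_t^RF\Big)^p\lesssim V(R)^aM(t)^{-1/2}\int_t^RF^pW^{1-p}.$$
Integrate against $m(t)\,dt$. The claim follows from $\int_0^sM^{-1/2}m\le2LM(s)^{1/2}$ and $W^{1-p}M^{1/2}=M^pV^a$. ∎

### 2.3 Chains with steps of prescribed length

Given $\ell,\rho>0$, let $J=2\lceil\ell/(2\rho)\rceil$, and define $\alpha\in[0,\pi/2)$ by $\cos\alpha=\ell/(J\rho)$. For $U\in SO(d)$ put
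$$z=\ell Ue_1,\qquad\theta_j=U\big(\cos\alpha\,e_1+(-1)^j\sin\alpha\,e_2\big),\qquad z_j=\rho\sum_{0\le i<j}\theta_i.\tag{2.3}$$
Then $z_0=0$, $z_J=z$ and $J\rho\le\ell+2\rho$. For even $j\le J$, the point $z_j$ lies on the segment $[0,z]$. If $U$ is Haar distributed, then $z/\ell$ and each $\theta_j$ are uniform on the sphere.

**Lemma 3.** *Let $B$ be a ball of radius $r$, and let $u\in L^p(B)$ be measurable on $\mathbb R^d$, with mean $u_B$ over $B$. Then*
$$\int_B|u-u_B|^p\lesssim V(r)^p\int_B\int|\Delta_hu(x)|^p\,\nu(dh)\,dx.$$

*Proof.* If $x$ and $x+z$ lie in $B$, every step of the chain $x+z_j$ has an endpoint in $B$. Hence
$$\int_{B\cap(B-z)}|\Delta_zu|^p\le J^{p-1}\sum_{j<J}\int_B|\Delta_{(-1)^j\rho\theta_j}u|^p .$$
For $\ell<2r$ we have $J\le4(1\vee r/\rho)$. Averaging over $U$ and integrating in $\ell$ gives
$$\Big(1\wedge\frac\rho r\Big)^p\int_B|u-u_B|^p\lesssim\int_B\int|\Delta_{\rho\theta}u|^p\,d\theta\,dx .$$
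Now put $\rho=|h|$ and integrate against $\nu$. ∎

## 3. Reduction to a weighted Sobolev space

For $v$ locally Lipschitz in $\Omega$, put
$$H(v)=\int_\Omega\big(M(\delta)^p|\nabla v|^p+|v|^p\big)\,dx.$$

**Lemma 4.** *If $\|u\|_\nu<\infty$, there is $v\in C^\infty(\Omega)$ with*
$$H(v)+\int_\Omega V(\delta)^{-p}|u-v|^p\lesssim\|u\|_\nu^p.$$

*Proof.* Take a Whitney cover of $\Omega$ by balls $B_i=B(x_i,R_i)$, with $R_i=\delta(x_i)/20$, such that the balls $5B_i$ have bounded overlap. Take a subordinate smooth partition of unity $\chi_i$ with $|\nabla\chi_i|\lesssim1/R_i$. Set $v=\sum_iu_{B_i}\chi_i$.

A ball $B_j$ that meets $B_i$ has comparable radius and lies in $5B_i$. So, on $B_i$,
$$|v-u_{5B_i}|+R_i|\nabla v|\lesssim\frac1{|B_i|}\int_{5B_i}|u-u_{5B_i}| .$$
By Lemma 3,
$$\int_{B_i}\big(|u-v|^p+R_i^p|\nabla v|^p\big)\lesssim V(R_i)^p\int_{5B_i}\int|\Delta_hu|^p\,\nu(dh)\,dx.$$
Divide by $V(R_i)^p$ and sum. The bound for $\|v\|_p$ follows because $V(\delta)\lesssim1$ in $\Omega$. ∎

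Let $\chi(t)=\min\{1,(3-4t)_+\}$. Define the *reflection* $\tilde v$ by $\tilde v=v$ in $\Omega$, by $\tilde v(\xi,-t)=\chi(t)v(\xi,t)$ for $0<t\le1$, and by $\tilde v=0$ elsewhere.

**Lemma 5.** $\|\tilde v\|_\nu^p\lesssim H(v)$.

*Proof.* It suffices to prove, for $|h|=\rho$, that
$$\|\Delta_h\tilde v\|_{L^p(\mathbb R^d)}^p\lesssim\int_\Omega(\rho\wedge\delta)^p|\nabla v|^p+(\rho\wedge1)^p\int_\Omega|v|^p,\tag{3.1}$$
and then to integrate against $\nu$. For $\rho>1/4$ this is clear.

For $\rho\le1/4$, let $v_\rho(\xi,t)=v(\xi,2\rho-|t|)$ when $|t|<\rho$, and $v_\rho=\tilde v$ elsewhere. This function is Lipschitz on $\mathbb R^d$, and
$$\|\Delta_hv_\rho\|_p^p\le\rho^p\|\nabla v_\rho\|_p^p\lesssim\rho^p\int_{\Omega\cap\{\delta\ge\rho/L\}}|\nabla v|^p+\rho^p\int_\Omega|v|^p.$$
By the classical Hardy inequality,
$$\|\tilde v-v_\rho\|_p^p\lesssim\int_{\partial\Omega}\int_0^\rho\Big(\int_t^{2\rho}|\partial_sv|\,ds\Big)^pdt\,d\sigma\lesssim\int_{\partial\Omega}\int_0^{2\rho}t^p|\partial_tv|^p\,dt\,d\sigma .$$
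These two estimates give (3.1). ∎

## 4. Proof of Theorem A

For $r\le1$ define
$$I_g(r)=\frac1{\Pi(r)}\iint_{\Lambda(y,z)<r}|g(y)-g(z)|^p\,\mu(dy)\mu(dz).$$
Fubini's theorem and Lemma 1(i) give
$$[g]^p=\int_0^1I_g(r)\,V(r)^{-p}V'(r)\,dr,\qquad I_g(r)\lesssim\int_{\{\delta<r\}}|g|^p\,d\mu .\tag{4.1}$$

### 4.1 The trace inequality

Let $\|u\|_\nu<\infty$ and take $v$ from Lemma 4. On $\Omega^c$ write $u=\tilde v+e$.

**The term $e$.** For $y\in\Omega^c$ and $x=y+h\in\Omega$,
$$|e(y)|\le|u(y)-u(x)|+|u(x)-v(x)|+|\tilde v(x)-\tilde v(y)|.$$
Take $p$-th powers and integrate against $dy\,\nu(dh)$. Since $\nu(\Omega^c-x)\le V(\delta(x))^{-p}$, Lemmas 4 and 5 give $\int_{\Omega^c}|e|^pn\lesssim\|u\|_\nu^p$.

We have $\mu\le n\,dy$. For $p>1$, (4.1) gives
$$[e]^p\lesssim\int_{\{\delta<1\}}|e|^pV(\delta)^{1-p}\,d\mu\le\int_{\Omega^c}|e|^pn .$$
Thus $\|e\|_X\lesssim\|u\|_\nu$.

**The term $\tilde v$.** Lemma 2 with $R=1$ and $F=|\partial_s(\chi v)(\xi,\cdot)|$, together with Lemma 1(i), gives
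$$\int|\tilde v|^p\,d\mu\lesssim H(v).\tag{4.2}$$
This proves the trace inequality for $p=1$. Now let $p>1$.

Using finitely many graph charts, we find $R_0\in(0,\frac14]$ such that, for $R\le R_0$ and Lipschitz $\phi$ on $\partial\Omega$,
$$\iint_{|\xi-\eta|<R}|\phi(\xi)-\phi(\eta)|^p\,d\sigma\,d\sigma\lesssim R^{d-1+p}\int|\nabla_\xi\phi|^p\,d\sigma.\tag{4.3}$$
Let $R=Lr\le R_0$. If $\Lambda(y,z)<r$, then $y=\Phi(\xi,-t)$ and $z=\Phi(\eta,-t')$ with $t,t',|\xi-\eta|<R$. For every $\tau\in(R,2R)$,
$$|\tilde v(y)-\tilde v(z)|\le\int_t^{2R}|\partial_sv(\xi,s)|\,ds+\int_{t'}^{2R}|\partial_sv(\eta,s)|\,ds+|v(\xi,\tau)-v(\eta,\tau)| .$$
Estimate the first two terms by Lemmas 1(i) and 2. For the third, average over $\tau$ and use (4.3). Its contribution to $I_{\tilde v}(r)$ is at most
$$C\,M(R)R^{p-1}\int_R^{2R}\int_{\partial\Omega}|\nabla v|^p\,d\sigma\,d\tau .$$
Since $M(R)R^{p-1}=M(R)^pV(R)^{2a}$, where $a=(p-1)/2$, we obtain
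$$I_{\tilde v}(r)\lesssim V(r)^a\int_0^{2Lr}\int_{\partial\Omega}|\nabla v|^pM(t)^pV(t)^a\,d\sigma\,dt .$$
Moreover $\int_{t/2L}^1V^{a-p}V'\lesssim V(t)^{-a}$. So the range $r\le R_0/L$ contributes at most $CH(v)$ to the integral in (4.1).

In the remaining range $V(r)\ge R_0/L$, and the same bound follows from (4.1) and (4.2). Hence $\|\tilde v\|_X^p\lesssim H(v)$, and therefore $\|u|_{\Omega^c}\|_X\lesssim\|u\|_\nu$.

### 4.2 The extension

For $p=1$, extend by zero and use (2.2). Let $p>1$ and $\|g\|_X<\infty$.

**Step 1: almost monotonicity.** We claim that
$$I_g(r)\lesssim I_g(R)\qquad\text{if }4r\le R\text{ and }V(R)\le c_0.\tag{4.4}$$
Let $\Lambda(y,z)<r$, and let $\xi\in\partial\Omega$ be a point nearest to $y$. Every $x\in B(\xi,R/2)$ satisfies $\Lambda(y,x)<R$ and $\Lambda(z,x)<R$. Averaging over such $x$ with Lemma 1(ii) gives
$$|g(y)-g(z)|^p\lesssim\Theta(y)+\Theta(z),\qquad\Theta(y)=\frac1{\Pi(R)}\int_{\Lambda(y,x)<R}|g(y)-g(x)|^p\,\mu(dx).$$
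Integrating in $y,z$ and using Lemma 1(i) proves (4.4).

**Step 2: adapted scales.** For each integer $k\ge1$ with $2^{-k}>V(0+)$, choose $r_k$ with $V(r_k)=2^{-k}$. Then $r_k\le2^{-k}$, and $r_{k+1}\le r_k/2$ whenever both are defined.

Fix $k_0\ge6$ with $2^{5-k_0}\le c_0$, and let
$$\mathcal S=\{k\ge k_0:\ 2^{-k}>V(0+)\}.$$
This set may be infinite, finite or empty. For $k\in\mathcal S$ write $M_k=M(r_k)$ and $I_k=I_g(4r_k)$.

By (4.4), $I_k\lesssim I_g(r)$ for $r\in[r_{k-4},r_{k-5}]$. The integral of $V^{-p}V'$ over this interval is comparable to $2^{k(p-1)}$. Therefore
$$\sum_{k\in\mathcal S}2^{k(p-1)}I_k\lesssim[g]^p.\tag{4.5}$$

**Step 3: averages.** For $k\in\mathcal S$ and $\xi\in\partial\Omega$ put
$$g_k(\xi)=\frac{\int g(y)\,(1-|y-\xi|/r_k)_+\,\mu(dy)}{\int(1-|y-\xi|/r_k)_+\,\mu(dy)} .$$
By Lemma 1, the denominator is comparable to $\Pi(r_k)$. With norms taken in $L^p(\sigma)$, we claim that
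$$\|g_k\|_p^p\lesssim\frac1{M_k}\int|g|^pd\mu,\qquad r_k^p\|\nabla_\xi g_k\|_p^p\lesssim\frac{I_k}{M_k},\qquad\|g_k-g_{k-1}\|_p^p\lesssim\frac{I_{k-1}}{M_k},\tag{4.6}$$
the last for $k>k_0$. We also claim that
$$\int_{\{y=\Phi(\xi,-t):\ 0<t\le r_k\}}|g(y)-g_k(\xi)|^p\,\mu(dy)\lesssim I_k.\tag{4.7}$$

For $|\xi'-\xi|<r_k$, subtracting the constant $g_k(\xi)$ from $g$ gives
$$|g_k(\xi')-g_k(\xi)|\lesssim\frac{|\xi'-\xi|}{r_k\Pi(r_k)}\int_{B(\xi,2r_k)}|g-g_k(\xi)|\,d\mu .$$
So $g_k$ is Lipschitz, and Jensen's inequality yields
$$\begin{aligned}
|g_k(\xi)|^p&\lesssim\frac1{\Pi(r_k)}\int_{B(\xi,r_k)}|g(y)|^p\,\mu(dy),\\
r_k^p|\nabla_\xi g_k(\xi)|^p&\lesssim\frac1{\Pi(r_k)^2}\iint_{B(\xi,2r_k)^2}|g(y)-g(z)|^p\,\mu(dz)\mu(dy),\\
|g_k(\xi)-g_{k-1}(\xi)|^p&\lesssim\frac1{\Pi(r_k)\Pi(r_{k-1})}\int_{B(\xi,r_k)}\int_{B(\xi,r_{k-1})}|g(y)-g(z)|^p\,\mu(dz)\mu(dy).
\end{aligned}$$
Integrate in $\xi$, using $\sigma(B(y,2r_k))\lesssim r_k^{d-1}$. This gives (4.6). Estimate (4.7) also follows from Jensen's inequality, since there $\Lambda(y,z)<2r_k$ for all $z\in B(\xi,r_k)$.

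**Step 4: the operator.** For $k\in\mathcal S$, let $\zeta_k(t)$ be $1$ for $t\le r_k/2$, be $0$ for $t\ge r_k$, and be affine in between. Put $\zeta_k=0$ for $k\notin\mathcal S$.

The functions $\zeta_k-\zeta_{k+1}$, $k\in\mathcal S$, are nonnegative and sum to $\zeta_{k_0}$ on $t>0$. Moreover,
$$t\le r_k\ \text{ and }\ V(t)\ge2^{-k-2}\quad\text{where }\zeta_k-\zeta_{k+1}\ne0.\tag{4.8}$$
Indeed, either $k+1\in\mathcal S$ and $t\ge r_{k+1}/2$, or else $V(0+)\ge2^{-k-1}$. Similarly, $V(t)\ge2^{-k_0-1}$ where $\zeta_{k_0}\neq1$.

Define
$$v(\xi,t)=\sum_{k\in\mathcal S}(\zeta_k-\zeta_{k+1})(t)\,g_k(\xi)\qquad(0<t\le1),$$
and $v=0$ in the rest of $\Omega$. The sum is locally finite. Let $\operatorname{Ext}g$ equal $v$ in $\Omega$ and $g$ in $\Omega^c$. This is linear in $g$.

Recall that $r_k/M_k=2^{-k}$. By convexity, (4.8) and (4.6),
$$\int_\Omega|v|^p\lesssim\sum_k2^{-k}\int|g|^pd\mu,\qquad\iint M(t)^p|\nabla_\xi v|^p\,d\sigma\,dt\lesssim\sum_k2^{k(p-1)}I_k .$$
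If $\mathcal S\ne\emptyset$, then
$$\partial_tv=\zeta_{k_0}'g_{k_0}+\sum_{k\in\mathcal S,\ k>k_0}\zeta_k'\,(g_k-g_{k-1}).$$
The supports of the $\zeta_k'$ do not overlap, and $\int M^p|\zeta_k'|^pdt\lesssim2^{k(p-1)}M_k$. Hence (4.6) and (4.5) give $H(v)\lesssim\|g\|_X^p$.

Finally, $n\,dy=V(\delta\wedge1)^{1-p}d\mu$. By convexity, (4.8) and (4.7),
$$\int_{\Omega^c}|g-\tilde v|^pn\lesssim\int|g|^pd\mu+\sum_k2^{k(p-1)}I_k\lesssim\|g\|_X^p .$$
Since $\operatorname{Ext}g=\tilde v+(g-\tilde v)\mathbf 1_{\Omega^c}$, Lemma 5 and (2.2) give $\|\operatorname{Ext}g\|_\nu\lesssim\|g\|_X$. This proves Theorem A. ∎

## 5. Tools for the rate

From now on $p>1$. Note that $q'=\max\{p,2\}$ and $q-1=\min\{1,1/(p-1)\}$.

### 5.1 Elementary inequalities

For $a,t\ge0$, and for scalars or vectors $P,Q$, put
$$\varphi_a(t)=\int_0^t(a+s)^{p-2}s\,ds,\qquad G(P,Q)=\big||P|^{\frac{p-2}2}P-|Q|^{\frac{p-2}2}Q\big|^2 .$$
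Then $G^{1/2}$ is a metric. The function $\varphi_a$ is convex, and $\varphi_a(2t)\asymp\varphi_a(t)\asymp t\varphi_a'(t)$ uniformly in $a$. We use the standard inequalities [BL, DE]
$$\begin{gathered}G(P,Q)\asymp\varphi_{|P|}(|P-Q|)\asymp(\psi(P)-\psi(Q))\cdot(P-Q),\\|\psi(P)-\psi(Q)|\lesssim\varphi'_{|P|}(|P-Q|).\end{gathered}\tag{5.1}$$
Integration along a segment also gives $G(P,Q)\asymp|Q|^p-|P|^p-p\,\psi(P)\cdot(Q-P)$.

**Lemma 6.** *For $\kappa,\tau\in(0,1]$,*
$$\kappa\,\varphi_a'(s)\,t\le\tau\varphi_a(t)+C_\tau\kappa^q\varphi_a(s),\tag{5.2}$$
$$\varphi_{|P|}(t)\lesssim\varphi_{|Q|}(t)+G(P,Q),\tag{5.3}$$
$$\int\varphi_{|\theta\cdot P|}(t)\,d\theta\lesssim\varphi_{|P|}(t),\qquad\int G(\theta\cdot P,\theta\cdot Q)\,d\theta\lesssim G(P,Q).\tag{5.4}$$

*Proof.* For $b\in(0,1]$,
$$b^{\max\{1,p-1\}}\varphi_a'(s)\le\varphi_a'(bs)\le b^{\min\{1,p-1\}}\varphi_a'(s).$$
Thus $\kappa\varphi_a'(s)\le\varphi_a'(\kappa^{q-1}s)$. Distinguishing whether $t\le\kappa^{q-1}s$, we get
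$$\kappa\varphi_a'(s)t\le t\varphi_a'(t)+\kappa^qs\varphi_a'(s).$$
Replace $t$ by $bt$, divide by $b$, and take $b$ small. This gives (5.2).

If $t\le|P-Q|$, then (5.3) follows from (5.1). Otherwise it follows from $|P|+t\asymp|Q|+t$.

The first inequality in (5.4) is immediate for $p\ge2$. For $p<2$, use $\varphi_{ba}\le b^{p-2}\varphi_a$ and $\int|\theta\cdot e_1|^{p-2}d\theta<\infty$. The second inequality follows from the first and (5.1). ∎

### 5.2 Basic bounds

Suppose $w\in L^p$ vanishes on $\Omega^c$. With $j=\lceil\operatorname{diam}\Omega/|h|\rceil$ we have $\|w\|_p\le\|\Delta_{jh}w\|_p\le j\|\Delta_hw\|_p$. Since $j(1\wedge|h|)\lesssim1$, integration gives
$$\|w\|_\nu^p\lesssim\mathcal E(w).\tag{5.5}$$
By Theorem A and the direct method, $u_\nu$ therefore exists and is unique whenever $f\in L^{p'}(\Omega)$ and $\|g\|_X<\infty$. It satisfies
$$\iint\psi(\Delta_hu_\nu)\,\Delta_h\phi\,dx\,\nu(dh)=K_{d,p}\int_\Omega f\phi\tag{5.6}$$
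for all $\phi$ that vanish on $\Omega^c$ and have $\|\phi\|_\nu<\infty$. Comparison with $\operatorname{Ext}g$ gives $\|u_\nu\|_\nu\lesssim\|f\|_{p'}^{1/(p-1)}+\|g\|_X$.

Now take the data of Theorem B. By homogeneity we may assume $A\le1$. Put $w=u_\nu-u$. Since $\|\phi\|_\nu\lesssim\|\phi\|_{W^{1,p}(\mathbb R^d)}$ for all $\phi$, we have
$$\|u\|_{W^{1,p}(\mathbb R^d)}+\|u_\nu\|_\nu+\mathcal D\lesssim1,\qquad\|w\|_\nu\lesssim\mathcal E(w)^{1/p}\lesssim\mathcal D^{1/q'}.\tag{5.7}$$
The last inequality follows from (5.1), together with Hölder's inequality when $p<2$.

### 5.3 Regularity of the local solution

Since $\Omega$ is Lipschitz, there are finitely many balls $B_i$ covering $\overline\Omega$, open circular cones $\mathcal C_i$ with vertex $0$, and $r_*\in(0,1)$ such that
$$x\in4B_i\setminus\Omega,\quad z\in\mathcal C_i,\quad|z|\le r_*\quad\Longrightarrow\quad x+z\notin\Omega.\tag{5.8}$$
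The next lemma is Savaré's argument [S], written in terms of $G$.

**Lemma 7.** *For all $z\in\mathbb R^d$,* $\displaystyle\int_{\mathbb R^d}G(\nabla u(x+z),\nabla u(x))\,dx\lesssim|z|$.

*Proof.* By (5.7), it suffices to treat small $z$. First let $z\in\mathcal C_i$. Take $\zeta\in C_c^\infty(4B_i;[0,1])$ equal to $1$ on $2B_i$, and put $u^z=u+\zeta\Delta_z(u-g)$. By (5.8), $u^z-u\in W_0^{1,p}(\Omega)$. Moreover,
$$\nabla u^z=(1-\zeta)\nabla u+\zeta\nabla u(\cdot+z)+e,\qquad e=\nabla\zeta\,\Delta_z(u-g)-\zeta\Delta_z\nabla g,$$
and $\|e\|_p+\|u^z-u\|_p\lesssim|z|$.

Convexity and a change of variables give $\|\nabla u^z\|_p^p\le\|\nabla u\|_p^p+C|z|$. The equation for $u$ then yields
$$\int G(\nabla u^z,\nabla u)\lesssim\|\nabla u^z\|_p^p-\|\nabla u\|_p^p-p\int f(u^z-u)\lesssim|z| .$$
On $2B_i$ we have $\nabla u^z=\nabla u(\cdot+z)+e$. Since $G(P+e,P)\lesssim(|P|+|e|)^{p-1}|e|$, the claimed estimate holds on $2B_i$ for $z\in\mathcal C_i$.

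Any small $z$ can be written as $z'-z''$ with $z',z''\in\mathcal C_i$ and $|z'|+|z''|\lesssim|z|$. The triangle inequality for $G^{1/2}$, through the point $x+z'=x+z+z''$, gives the estimate on $B_i$.

Outside $\bigcup B_i$, both gradients are gradients of $g$ when $z$ is small. There the estimate follows from $\|\Delta_z\nabla g\|_p\lesssim|z|$. ∎

Write $u_\theta=\theta\cdot\nabla u$ and $D_h=\Delta_h/(1\wedge|h|)$. Put
$$\gamma_\theta(z)=\int G(u_\theta(x+z),u_\theta(x))\,dx,\qquad\omega_\theta(t)=\sup_{|z|\le t}\gamma_\theta(z).$$
Averaging $\gamma_\theta(z)\le2\gamma_\theta(y)+2\gamma_\theta(z-y)$ over $|y|<t$ gives $\omega_\theta(t)\lesssim t^{-d}\int_{|y|<2t}\gamma_\theta(y)\,dy$. By (5.4) and Lemma 7,
$$\int\omega_\theta(t)\,d\theta\lesssim t .\tag{5.9}$$

Let $h=\rho\theta$ with $\rho\le1$. Then $D_hu(x)=\int_0^1u_\theta(x+sh)\,ds$, so Jensen's inequality and (5.1) give
$$\int\varphi_{|u_\theta(x)|}\big(|D_hu(x+z)-u_\theta(x)|\big)\,dx\lesssim\omega_\theta(\rho+|z|).\tag{5.10}$$
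Combining this with (5.3) and (5.1), we obtain
$$\int\varphi_{|u_\theta(x)|}\big(|D_hw(x+z)|\big)\,dx\lesssim\int G(D_hu_\nu,D_hu)\,dx+\omega_\theta(\rho+|z|).\tag{5.11}$$

## 6. The upper bounds

### 6.1 Proof of (1.1)

Let $\lambda$ be the law of $|h|$ under the probability measure $(1\wedge|h|)^p\nu(dh)$. Then
$$\beta=\int(1\wedge\rho)^{1/q}\lambda(d\rho),\qquad\mathcal D\asymp\int\mathcal D_\rho\,\lambda(d\rho),$$
where
$$\mathcal D_\rho=\iint G(D_{\rho\theta}u_\nu,D_{\rho\theta}u)\,dx\,d\theta .$$
Set $r=(2\beta)^q$. By (5.7), it suffices to prove $\mathcal D\lesssim r$, and we may assume $r\le r_*$. Markov's inequality gives $\lambda((0,r])\ge\frac12$.

**Step 1: control of $w$ at scale $r$.** Put
$$Z(x)=r^{-d-1}\int_{|y|<r}|\Delta_yw(x)|\,dy.$$
We claim that
$$\int\varphi_{|\nabla u|}(Z)\,dx\lesssim\mathcal D+r .\tag{6.1}$$

Fix $\rho\le r$. At a given $x$, write $\nabla u(x)=ae$ with $a\ge0$ and $|e|=1$. Compare both $w(x)$ and $w(x+y)$ with the values of $w$ on $B(x+20re,r)$. By convexity,
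$$\varphi_a(Z(x))\lesssim T(x,0)+r^{-d}\int_{|y|<r}T(x,y)\,dy,$$
where
$$T(x,y)=r^{-d}\int_{B(20re,2r)}\varphi_a\Big(\frac{|\Delta_zw(x+y)|}r\Big)\,dz .$$

For $z=\ell Ue_1\in B(20re,2r)$, use the chain (2.3) with steps of length $\rho$. Here $18r\le\ell\le22r$, $J\rho\le24r$ and $\cos\alpha\ge0.9$. The angle between $z$ and $e$ is at most $\arcsin0.1$. Hence $\theta_j\cdot e\ge\frac12$, and so $\varphi_a\asymp\varphi_{|u_{\theta_j}(x)|}$.

Apply Jensen's inequality along the chain, and then drop the restriction on $U$:
$$T(x,y)\lesssim\frac1r\int_{18r}^{22r}\int_{SO(d)}\frac1J\sum_{j<J}\varphi_{|u_{\theta_j}(x)|}\big(|D_{\rho\theta_j}w(x+y+z_j)|\big)\,dU\,d\ell .$$
The chains on the right no longer depend on $x$, and $|y+z_j|\le25r$. Integrate in $x$, and use (5.11), the uniform distribution of $\theta_j$, and (5.9). This gives
$$\int\varphi_{|\nabla u|}(Z)\,dx\lesssim\mathcal D_\rho+r.$$
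Integrating over $\rho\in(0,r]$ against $\lambda$ proves (6.1).

Since $t^p\lesssim\varphi_a(t)+a^p$, we also obtain $\|Z\|_p\lesssim1$.

**Step 2: a local test function.** Take $\chi_i\in C_c^\infty(B_i;[0,1])$ with $\sum\chi_i=1$ near $\overline\Omega$. Take smooth probability densities $\eta^i$ compactly supported in $\mathcal C_i\cap B(0,1)$, and let $\eta_r^i=r^{-d}\eta^i(\cdot/r)$. Put
$$v(x)=\sum_i\chi_i(x)\int w(x+z)\,\eta_r^i(z)\,dz .$$
This function is smooth, and it vanishes on $\Omega^c$ by (5.8). Using $w\sum\chi_i=w$, $w\sum\nabla\chi_i=0$ and $\int\nabla\eta_r^i=0$, we obtain
$$v-w=\sum_i\chi_i\int\Delta_zw\;\eta_r^i(z)\,dz,\qquad|\nabla v|+\frac{|v-w|}r\lesssim Z.\tag{6.2}$$
In particular, $\big|\int f(v-w)\big|\lesssim r$.

**Step 3: the residual.** Define
$$R_\rho(\phi)=K_{d,p}\int f\phi-\iint\psi(D_{\rho\theta}u)\,D_{\rho\theta}\phi\,dx\,d\theta .$$
By (5.6), $\mathcal D=\int R_\rho(w)\,\lambda(d\rho)$. Fix $\tau\in(0,1]$, to be chosen at the end. Implicit constants below do not depend on $\tau$.

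For $\rho\le1$ write $h=\rho\theta$, $t=\rho\vee r$ and $\kappa=(r/t)^{1/q}$. For $|z|\le t$ put
$$S_z(x)=|\psi(D_hu(x+z))-\psi(u_\theta(x))| .$$
By (5.1), (5.2) and (5.10), every $Y\ge0$ satisfies
$$\int S_zY\,dx\lesssim\mathcal B_\theta(Y):=\frac1\kappa\Big(\tau\int\varphi_{|u_\theta|}(Y)\,dx+C_\tau\kappa^q\omega_\theta(2t)\Big),$$
uniformly in $|z|\le t$. Since $\kappa^qt=r$, estimates (5.4), (6.1) and (5.9) give
$$\int\mathcal B_\theta(Z)\,d\theta\lesssim\kappa^{-1}(\tau\mathcal D+C_\tau r).\tag{6.3}$$
If $\rho\le r$, then $\kappa=1$, and (5.11) and (5.9) give
$$\int\mathcal B_\theta(|D_hw|)\,d\theta\lesssim\tau\mathcal D_\rho+C_\tau r .\tag{6.4}$$

*The term $R_\rho(v)$ for $\rho\le1$.* Differentiating $K_{d,p}|P|^p=\int|\theta\cdot P|^pd\theta$ gives $K_{d,p}\psi(P)=\int\psi(\theta\cdot P)\,\theta\,d\theta$. Hence the local equation yields
$$R_\rho(v)=\int_0^1\iint\big[\psi(u_\theta(x))-\psi(D_hu(x-sh))\big]\,\theta\cdot\nabla v(x)\,dx\,d\theta\,ds .$$
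By (6.2), $|R_\rho(v)|\lesssim\int\mathcal B_\theta(Z)\,d\theta$.

*The term $R_\rho(v-w)$ for $r<\rho\le1$.* Move the difference quotient onto $\psi(D_hu)$. By (6.2),
$$\Big|\int\psi(D_hu)\,D_h(v-w)\Big|\le\int(S_{-h}+S_0)\frac{|v-w|}\rho\lesssim\mathcal B_\theta(Z).$$

*The term $R_\rho(v-w)$ for $\rho\le r$.* Use the first identity in (6.2), together with
$$D_h(\chi_i\Delta_zw)=\chi_i(\cdot+h)\,\Delta_zD_hw+D_h\chi_i\;\Delta_zw .$$
In the first summand, move $\Delta_z$ onto $\chi_i(\cdot+h)\psi(D_hu)$. For $|z|\le r$ this gives
$$\Big|\int\psi(D_hu)\,D_h(\chi_i\Delta_zw)\Big|\lesssim\int(S_{-z}+S_0)|D_hw|+\int|D_hu|^{p-1}\big(r|D_hw|+|\Delta_zw|\big).$$
Integrate against $\eta_r^i$ and sum over $i$. Since $\|D_hu\|_p+\|Z\|_p\lesssim1$,
$$\Big|\int\psi(D_hu)\,D_h(v-w)\Big|\lesssim\mathcal B_\theta(|D_hw|)+r\big(1+\|D_hw\|_p\big).$$
Here $\iint\|D_{\rho\theta}w\|_p\,d\theta\,\lambda(d\rho)\le\mathcal E(w)^{1/p}\lesssim1$.

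*The range $\rho>1$.* By (5.7) and Young's inequality,
$$|R_\rho(w)|\lesssim\|w\|_p\lesssim\mathcal D^{1/q'}\le r^{-1/q}(\tau\mathcal D+C_\tau r).$$

**Step 4: conclusion.** Integrate all these bounds against $\lambda$, using (6.3), (6.4) and $\kappa^{-1}\le1+(\rho/r)^{1/q}$. We obtain
$$\mathcal D\lesssim\big(1+\beta r^{-1/q}\big)(\tau\mathcal D+C_\tau r)=\tfrac32(\tau\mathcal D+C_\tau r).$$
Since $\mathcal D<\infty$, choosing $\tau$ small gives $\mathcal D\lesssim r$. This proves (1.1). ∎

For $\nu_s$, a direct computation gives
$$\beta=\frac{ps(1-s)}{p(1-s)+1/q}+(1-s)\le(pq+1)(1-s).$$
For a kernel supported in $\{|h|\le\varepsilon\}$ we have $\beta\le\varepsilon^{1/q}$. The upper bounds in (a) and (b) follow.

### 6.2 Proof of Corollary C

The left inequality is Theorem A. For the right one, put
$$\eta=\|\hat g-g\|_X\lesssim1,\qquad e=\operatorname{Ext}(\hat g-g),\qquad\hat w=\hat u-u_\nu.$$
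Let $\hat{\mathcal D}=\iint G(\Delta_h\hat u,\Delta_hu_\nu)$, where all double integrals are over the region defining $\mathcal E$.

As in (5.7), $\mathcal E(\hat w)^{1/p}\lesssim\hat{\mathcal D}^{1/q'}$. So (5.5) gives $\|\hat w-e\|_\nu\lesssim\hat{\mathcal D}^{1/q'}+\eta$. Test the difference of the two equations with $\hat w-e$:
$$\hat{\mathcal D}\lesssim\iint|\psi(\Delta_h\hat u)-\psi(\Delta_hu_\nu)|\,|\Delta_he|+\|\hat f-f\|_{p'}\big(\hat{\mathcal D}^{1/q'}+\eta\big).$$
Apply (5.2) with small $\kappa$ to the first term, noting that
$$\iint\varphi_{|\Delta_hu_\nu|}(|\Delta_he|)\lesssim\eta^{\min\{p,2\}}.$$
Apply Young's inequality to the second term. After absorption,
$$\hat{\mathcal D}\lesssim\eta^{\min\{p,2\}}+\|\hat f-f\|_{p'}^q.$$
Hence $\|\hat w\|_\nu\lesssim\eta^{\min\{p/2,2/p\}}+\|\hat f-f\|_{p'}^{q-1}$. Now add (1.1). ∎

## 7. Sharpness

In each example $g=0$. We choose $u$, put $f=-\operatorname{div}\psi(\nabla u)$, and write $w=u_\nu-u$. Constants may depend on these fixed choices, but not on $s$ or $\varepsilon$.

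### 7.1 The fractional kernel, $p\le2$

Let $u(x)=(1-|y|^{p'})_+^{p'}$, where $y=(x-x_0)/b$ and $x_0\in\Omega$. The field $\psi(\nabla u)$ is a multiple of $y(1-|y|^{p'})_+$, so $f\in L^\infty$. Choose $b$ so small that $\operatorname{supp}u\subset\Omega$ and
$$2^p\|u\|_p^p\le\tfrac12K_{d,p}\|\nabla u\|_p^p.$$
Then $\int\|D_{\rho\theta}u\|_p^p\,d\theta$ is at most $K_{d,p}\|\nabla u\|_p^p$ for $\rho\le1$, and at most half of this for $\rho>1$. Since $\lambda((1,\infty))=1-s$,
$$\mathcal E(u)\le K_{d,p}\|\nabla u\|_p^p\Big(1-\frac{1-s}2\Big).$$
The nonlocal minimum equals $-\frac1{p'}\int fu_\nu$, and $\int fu=\|\nabla u\|_p^p$. Using $u$ as a competitor gives
$$-\frac1{p'}\int fu_\nu\le-\frac1{p'}\int fu-\frac{1-s}{2p}\|\nabla u\|_p^p .$$
Thus $\int fw\gtrsim1-s$, and so $\|w\|_\nu\gtrsim1-s$.

### 7.2 The fractional kernel, $p\ge2$

Take $u\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on a ball $B$. Then $f$ is bounded and vanishes on $B$. Take a nonzero $\phi\in C_c^\infty(B)$ with $\phi\ge0$. We have $\Delta_hu\,\Delta_h\phi\ge0$ everywhere, so
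$$Q:=\iint\psi(\Delta_hu)\Delta_h\phi=\iint|\Delta_hu|^{p-1}|\Delta_h\phi|\ge N(\operatorname{diam}\Omega)\int\phi\gtrsim1-s .$$
By (5.6), $\iint\psi(\Delta_hu_\nu)\Delta_h\phi=0$. The inequality $|\psi(a+b)-\psi(a)|\le\frac12|a|^{p-1}+C|b|^{p-1}$ now gives
$$Q\le\tfrac12Q+C\,\mathcal E(w)^{1/p'}\mathcal E(\phi)^{1/p}.$$
Since $\mathcal E(\phi)\lesssim1$, we conclude that $\|w\|_\nu\gtrsim(1-s)^{1/(p-1)}$.

### 7.3 Finite horizon

Let $\Omega=B(0,1)$ and $u=(1-|x|^{p'})_+$. Then $f$ is a positive constant, and $\delta\le u\le p'\delta$ in $\Omega$. For a small constant $b>0$, put
$$E=\{x\in\Omega:\delta(x)<b\varepsilon\},\qquad\phi=\varepsilon\mathbf 1_E .$$
Let $x\in E$. Then $\Delta_hu(x)\ge-p'b\varepsilon$ for all $h$. On the ball $|h+\varepsilon x/(2|x|)|<\varepsilon/4$ we have $\Delta_hu(x)\ge(\frac14-p'b)\varepsilon$. Fixing $b$ small enough, we get
$$\int\psi(\Delta_hu(x))\,\nu(dh)\gtrsim\varepsilon^{-1}\qquad(x\in E).$$
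By symmetry, $\iint\psi(\Delta_hu)\Delta_h\phi\le-c\,\varepsilon$. On the other hand, (5.6) gives $\iint\psi(\Delta_hu_\nu)\Delta_h\phi\ge0$. Therefore
$$\varepsilon\lesssim\iint|\psi(\Delta_hu_\nu)-\psi(\Delta_hu)|\,|\Delta_h\phi|\,dx\,\nu(dh).$$

The set where $\Delta_h\phi\ne0$ has $dx\,\nu(dh)$-measure at most $C\varepsilon^{1-p}$. On it, $|\Delta_hu|\lesssim\varepsilon=|\Delta_h\phi|$. The part where $|\Delta_hw|\le\tau\varepsilon$ contributes at most $C\tau^{\min\{1,p-1\}}\varepsilon$, which can be absorbed for small $\tau$. On the remaining part, the integrand is at most
$$C_\tau|\Delta_hw|^p\le C_\tau'\,G(\Delta_hu_\nu,\Delta_hu).$$
Hence $\mathcal E(w)\gtrsim\varepsilon$ and $\mathcal D\gtrsim\varepsilon$. This completes the proof of Theorem B. ∎
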